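\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Haus}{\mathcal{H}^{N-1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Maximality of the ball for weak Robin coupling]{Maximality of the ball for the first Robin eigenvalue\\ with small negative parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every dimension, the ball is the only maximizer of the first Robin eigenvalue among Lipschitz domains of given volume, provided that the boundary parameter is negative and close to zero. This was known in the plane and for convex domains. The result also holds for the $p$-Laplacian and comes with a stability estimate.
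\end{abstract}

\maketitle

\section{Introduction}

Fix $N\geq 2$ and $1<p<\infty$. For $\beta>0$ and a bounded open set $\Omega\subset\R^N$ with Lipschitz boundary, let
\[
\lambda_\beta(\Omega):=\inf_{v\in W^{1,p}(\Omega)\setminus\{0\}}
\frac{\int_\Omega|\nabla v|^p\,dx-\beta\int_{\partial\Omega}|v|^p\,d\Haus}{\int_\Omega |v|^p\,dx}.
\]
When $p=2$, this is the first eigenvalue of the Laplacian with Robin parameter $-\beta$. We show that, if $\beta$ lies below a threshold depending only on $N$, $p$ and the volume, then the ball has a larger eigenvalue than every other domain of the same volume. Nothing is assumed about the shape or the topology of the competitors.

The question goes back to Bareket \cite{Ba}, who conjectured in 1977 that, for $p=2$, the disk is optimal for every $\beta>0$. Freitas and Krej\v{c}i\v{r}\'{\i}k \cite{FK} disproved this in all dimensions by showing that spherical shells beat the ball when $\beta$ is large; see \cite{KP} for general $p$. They also proved that in the plane the disk is optimal for small $\beta$, with a threshold depending only on the area (the planar threshold is studied further in \cite{Pl}). The same is expected in every dimension, and it is the first half of the conjecture that the maximizers are balls for small $\beta$ and shells for large $\beta$ \cite{FK,AFK}.

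For $N\geq3$ and $p=2$, two results come closest to this. Ferone, Nitsch and Trombetti \cite{FNT} proved that the ball beats every domain lying between two concentric balls of almost equal radii, the required closeness depending on $\beta$. Recently, Gavitone, Krej\v{c}i\v{r}\'{\i}k and Paoli \cite{GKP} proved optimality for small $\beta$ among convex domains. When the perimeter is prescribed instead of the volume, the ball is optimal for all $\beta$: see \cite{BFNT} for convex sets and Zhao \cite{Z} for Lipschitz sets. These results leave the problem with prescribed volume open for general domains.

Our approach comes from the work of Baer and Figalli \cite{BF} on almost-convex cones. They show that the minimizer of a limiting isoperimetric problem remains exactly optimal for nearby problems. Compactness and regularity reduce the question to small graphs, and an expansion in the style of Fuglede \cite{Fu}, closed by a uniform spectral gap, then forces the graph to be constant. For us, the limiting problem as $\beta\to0$ is the Euclidean isoperimetric problem.

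Two obstacles have to be overcome. First, we have no regularity theory for maximizers of $\lambda_\beta$. We therefore use the eigenfunction of the ball as a fixed test function, as in \cite{FNT}, and run the argument on the resulting weighted perimeter. Second, for this weighted perimeter the translations of the ball are unstable directions. We remove them by centering the domain, after which we need the potential in the second variation to stay below $2N$, the next eigenvalue of the sphere. A Riccati equation gives this bound uniformly in $\beta$.

Let $B\subset\R^N$ be the unit ball centered at the origin. We write $P(E)$ for the perimeter of $E$, $P(E;A)$ for the perimeter relative to $A$, and $\partial^*E$ for the reduced boundary, as in \cite{Ma}. Since $\lambda_\beta(R\Omega)=R^{-p}\lambda_{\beta R^{p-1}}(\Omega)$, we may normalize the volume.

\begin{definition}[Competitors, asymmetry and deficit]
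We denote by $\mathcal{O}$ the class of bounded open sets $\Omega\subset\R^N$ with Lipschitz boundary and $|\Omega|=|B|$. They need not be connected. For $\Omega\in\mathcal O$ we set
\[
\alpha(\Omega):=\min_{z\in\R^N}|(\Omega-z)\Delta B|,\qquad D(\Omega):=P(\Omega)-P(B).
\]
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm-main}
Fix $N\geq2$ and $1<p<\infty$. There exist $\beta_0>0$ and $c>0$, depending only on $N$ and $p$, such that
\begin{equation}\label{eq-main}
\lambda_\beta(B)-\lambda_\beta(\Omega)\geq c\,\beta\, D(\Omega)
\end{equation}
for all $\beta\in(0,\beta_0]$ and all $\Omega\in\mathcal O$. In particular, for such $\beta$ the translates of $B$ are the only maximizers of $\lambda_\beta$ in $\mathcal O$.
\end{theorem}

The proof also gives a local statement for all couplings. It replaces the uniform closeness required in \cite{FNT} by closeness in measure, so that cavities, thin tentacles and distant components are allowed.

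\begin{theorem}\label{thm-local}
Fix $N\geq2$, $p>1+\frac1N$ and $\bar\beta>0$. There exist $\delta>0$ and $c>0$, depending only on $N$, $p$ and $\bar\beta$, such that \eqref{eq-main} holds for all $\beta\in(0,\bar\beta]$ and all $\Omega\in\mathcal O$ with $\alpha(\Omega)\leq\delta$.
\end{theorem}

\begin{remark}
By \cite{FK,KP}, every fixed shell in $\mathcal O$ beats the ball for large $\beta$. Hence $\beta_0$ cannot be infinite. Since a shell with a small cavity has small asymmetry, $\delta$ cannot be independent of $\bar\beta$ either. Theorem \ref{thm-local} shows that the ball loses its optimality through a jump: the domains that overtake it stay at a definite distance from it.
\end{remark}

\begin{remark}
Let $S(\Omega)$ be the largest constant such that $S(\Omega)\int_{\partial\Omega}|v|^p\leq\int_\Omega(|\nabla v|^p+|v|^p)$ for all $v$. Then the ball $B_R$ is the only maximizer of $S$ among Lipschitz domains of volume $|B_R|$, provided $R^p\leq N\beta_0$. Indeed, for $\beta:=S(B_R)\leq R/N$ we have $\lambda_\beta(B_R)=-1$. Theorem \ref{thm-main} then gives $\lambda_\beta(\Omega)<-1$, that is $S(\Omega)<\beta$, unless $\Omega$ is a ball.
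\end{remark}

\section{Preliminaries}

This section has three parts. Section \ref{ss-ball} describes the eigenfunction of the ball. Section \ref{ss-weight} uses it to pass from the eigenvalue to a weighted perimeter, and records the regularity theorem that we need. Section \ref{ss-gap} proves the spectral gap on which the whole argument rests. Throughout, $m:=N-1$ and $p':=p/(p-1)$. Radial functions are identified with functions of $r=|x|$.

\subsection{The eigenfunction of the ball}\label{ss-ball}

\begin{lemma}\label{lem-ball}
For every $\beta>0$ there exist $\kappa>0$ and $y\in C^1([0,\infty))\cap C^\infty((0,\infty))$ such that
\begin{equation}\label{eq-riccati}
y'+\frac{m}{r}\,y+(p-1)y^{p'}=\kappa,\qquad y(0)=0,\qquad y(1)=\beta,
\end{equation}
and the following hold.
\begin{enumerate}
\item[(i)] $0<ry'(r)\leq y(r)$ for all $r>0$.
\item[(ii)] $\kappa\leq N\beta+(p-1)\beta^{p'}$.
\item[(iii)] $\lambda_\beta(B)=-\kappa$, and the infimum is attained by
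\[
U(r):=\exp\int_1^r\sigma(s)\,ds,\qquad\text{where }\sigma:=y^{p'-1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We first take $\kappa=1$ and ignore the condition at $r=1$. The equation
\[
Y(r)=r^{-m}\int_0^r s^m\big(1-(p-1)|Y(s)|^{p'}\big)\,ds
\]
is solvable on a short interval $[0,r_0]$ by the contraction principle, and both $Y(r)/r$ and $Y'(r)$ tend to $1/N$ as $r\to0$. The solution stays positive, since $Y'=1$ at any positive zero. It also satisfies $Y\leq r/N$. Hence it is global, and it is smooth for $r>0$.

For any $\kappa>0$, the function $y(r):=\kappa^{1/p'}Y(\kappa^{1/p}r)$ solves the differential equation in \eqref{eq-riccati}. Differentiating that equation, we get
\begin{equation}\label{eq-second}
y''+p\sigma y'+\frac mr y'-\frac m{r^2}y=0.
\end{equation}
At a first zero of $y'$ we would have $y''=my/r^2>0$, which is impossible. So $y'>0$. It also follows from \eqref{eq-second} that
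\[
\big(r^m(y-ry')\big)'=p\,r^{m+1}\sigma y'\geq0,
\]
and (i) is proved. Since $Y$ is positive and increasing, $\kappa\mapsto\kappa^{1/p'}Y(\kappa^{1/p})$ is a bijection of $(0,\infty)$, so we can choose $\kappa$ with $y(1)=\beta$. Evaluating \eqref{eq-riccati} at $r=1$ and using (i), we obtain (ii).

The field $y(|x|)x/|x|$ is Lipschitz in $B$, with divergence $\kappa-(p-1)y^{p'}$. For $v\in C^1(\overline B)$, the divergence theorem and Young's inequality give
\begin{align*}
\beta\int_{\partial B}|v|^p
&\leq\int_B\Big(\big(\kappa-(p-1)y^{p'}\big)|v|^p+p\,y\,|v|^{p-1}|\nabla v|\Big)\\
&\leq\int_B\big(|\nabla v|^p+\kappa|v|^p\big).
\end{align*}
Both inequalities are equalities for $v=U$, because $(U')^{p-1}=yU^{p-1}$. By density, this proves (iii).
\end{proof}

\subsection{Reduction to a weighted perimeter}\label{ss-weight}

We extend the eigenfunction to $\R^N$ by $u(x):=U(\min\{|x|,2\})$, and we define
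\[
f:=u^p,\qquad h:=\frac{|\nabla u|^p+\kappa u^p}{\beta},\qquad
\F_\beta(E):=\int_{\partial^*E}f\,d\Haus-\int_E h\,dx .
\]
Note that $f(1)=1$, that $f$ is constant outside $B_2$, and that $\F_\beta(B)=0$ by Lemma \ref{lem-ball}(iii). It is essential that these weights do not degenerate as $\beta\to0$, in spite of the division by $\beta$.

\begin{lemma}\label{lem-bounds}
For every $\bar\beta>0$ there exists $L=L(N,p,\bar\beta)\geq1$ such that, for all $\beta\in(0,\bar\beta]$,
\[
L^{-1}\leq f\leq L,\qquad |\nabla f|\leq L,\qquad 0\leq h\leq L\qquad\text{a.e. in }\R^N,
\]
and $\|f\|_{C^3([1/2,3/2])}+\|h\|_{C^2([1/2,3/2])}\leq L$.
\end{lemma}

\begin{proof}
Set $z:=y/\beta$ and $\theta:=\beta^{p'-1}$. The numbers $\theta$ and $\kappa/\beta$ are bounded in terms of $N,p,\bar\beta$, the latter by Lemma \ref{lem-ball}(ii). By Lemma \ref{lem-ball}(i), $z$ is increasing and $z/r$ is nonincreasing. Since $z(1)=1$, we get $z\leq2$ on $[0,2]$ and $z\geq1/2$ on $[1/2,2]$. The equation
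\[
z'=\frac\kappa\beta-\frac mr z-(p-1)\theta z^{p'}
\]
then bounds each derivative of $z$ on $[1/2,2]$, uniformly in $\beta$. The claims follow from the formulas
\[
f(r)=\exp\Big(p\theta\int_1^r z^{p'-1}\Big),\qquad h=\Big(\theta z^{p'}+\frac\kappa\beta\Big)f\qquad(r<2),
\]
together with $h=\kappa f/\beta$ for $r>2$.
\end{proof}

For $\Omega\in\mathcal O$, the sets $\partial\Omega$ and $\partial^*\Omega$ agree up to an $\Haus$-null set. Using $u$ as a test function, we find $\lambda_\beta(\Omega)\leq-\kappa-\beta\F_\beta(\Omega)/\int_\Omega f$. Consequently, for $\beta\leq\bar\beta$,
\begin{equation}\label{eq-test}
\lambda_\beta(B)-\lambda_\beta(\Omega)\geq\frac{\beta}{L|B|}\,\F_\beta(\Omega)\qquad\text{whenever }\F_\beta(\Omega)\geq0 .
\end{equation}

To bound $\F_\beta$ from below we shall use the following standard consequence of the density estimates and the $\epsilon$-regularity theorem for almost minimizers of the perimeter; see \cite{Ta} and \cite[Section 2]{CL}. Given $\zeta\in C^1(S^{N-1})$ with $\zeta>-1$, we write
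\[
E_\zeta:=\{t\xi:\ \xi\in S^{N-1},\ 0\leq t<1+\zeta(\xi)\}.
\]

\begin{proposition}[Almost minimizers near the ball]\label{prop-reg}
Let $K>0$, and let $F_j\subset\R^N$ be sets of finite perimeter such that $|F_j\Delta B|\to0$ and
\[
P(F_j;B_r(x))\leq P(G;B_r(x))+Kr^N
\]
whenever $x\in\R^N$, $r\leq1$ and $F_j\Delta G\subset\subset B_r(x)$. Then, for $j$ large, $F_j=E_{\zeta_j}$ up to a null set, and $\|\zeta_j\|_{C^1(S^{N-1})}\to0$.
\end{proposition}

\subsection{A uniform spectral gap}\label{ss-gap}

The first variation of $\F_\beta$ at the ball of radius $r<2$ is given by the weighted mean curvature
\[
H(r):=f'(r)+\frac mr f(r)-h(r).
\]
We shall see that the second variation at $B$ is $\int(|\nabla\zeta|^2-\Gamma_\beta\zeta^2)$, where $\Gamma_\beta:=-H'(1)$. The eigenvalues of the Laplacian on $S^{N-1}$ begin with $0$, $N-1$ and $2N$. The next result places $\Gamma_\beta$ between the last two.

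\begin{proposition}\label{prop-gap}
For all $\beta>0$ we have $|H(1)|\leq1$ and
\[
N-1<\Gamma_\beta\leq N-1+\min\{p\beta^{p'-1},M\},\qquad M:=\max\{N-1,\,2,\,p'\}.
\]
In particular, there is $\eta=\eta(N,p)\in(0,N]$ such that
\begin{equation}\label{eq-gap}
\Gamma_\beta\leq2N-\eta
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(a)] $p>1+\frac1N$ and $\beta>0$ is arbitrary;
\item[(b)] $p>1$ is arbitrary and $\beta\leq p^{1-p}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Define $t:=ry'/y$ and $g:=r\sigma t$. By Lemma \ref{lem-ball}(i), $0<t\leq1$. For $r<2$ we have $f'=p\sigma f$ and
\[
H=f\Psi,\qquad \Psi:=p\sigma+\frac mr-\frac{\sigma^p+\kappa}{\beta}.
\]
At $r=1$ we have $\sigma^{p-1}=\beta$, and \eqref{eq-riccati} reads $\kappa/\beta=t+m+(p-1)\sigma$. It follows that
\[
\Psi(1)=-t(1),\qquad \Psi'(1)=p\sigma'(1)\Big(1-\frac{\sigma(1)^{p-1}}{\beta}\Big)-m=-m.
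\]
Therefore $H(1)=-t(1)\in[-1,0)$ and
\[
\Gamma_\beta=m+p\,\sigma(1)t(1)=m+p\,g(1).
\]
Clearly $0<g(1)\leq\sigma(1)=\beta^{p'-1}$. It remains to prove that $pg(1)\leq M$.

We have $g=r^2y^{p'-2}y'$. Taking the logarithmic derivative and using \eqref{eq-second}, we obtain
\[
\frac{g'}{g}=\frac2r+(p'-2)\frac tr-p\sigma-\frac mr+\frac m{rt},
\]
that is,
\[
g'=\sigma\big(\varphi(t)-pg\big),\qquad \varphi(t):=m(1-t)+2t+(p'-2)t^2 .
\]
If $p'\geq2$, then $\varphi$ is convex, so $\varphi\leq\max\{\varphi(0),\varphi(1)\}=\max\{m,p'\}$ on $[0,1]$. If $p'<2$, then $\varphi\leq m(1-t)+2t\leq\max\{m,2\}$. In both cases $\varphi(t)\leq M$, and hence
\[
\big(f\,(M-pg)\big)'=p\sigma f\,\big(M-\varphi(t)\big)\geq0\qquad\text{on }(0,1].
\]
Since $g(r)\to0$ as $r\to0$, we conclude that $pg(1)<M$.

In case (a) we have $p'<N+1$, so $M<N+1$ and we may take $\eta=N+1-M$. In case (b) we have $p\beta^{p'-1}\leq1$, and any $\eta\leq N$ will do.
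\end{proof}

\section{Proof of Theorems \ref{thm-main} and \ref{thm-local}}

In this section we fix $\bar\beta>0$ and $\eta\in(0,N]$ such that \eqref{eq-gap} holds for all $\beta\in(0,\bar\beta]$. The constant $L$ is that of Lemma \ref{lem-bounds}, and $C$ denotes constants depending only on $N,p,\bar\beta,\eta$.

In order to retain the isoperimetric deficit, we set aside a small part of the weight. Let
\[
c_0:=\min\Big\{\frac1{2L},\frac{\eta}{4N}\Big\},\qquad w:=f-c_0\geq\frac1{2L},\qquad P_w(E):=\int_{\partial^*E}w\,d\Haus,
\]
and define
\[
\G_\beta(E):=\F_\beta(E)-c_0\big(P(E)-P(B)\big)=P_w(E)-\int_Eh\,dx+c_0P(B).
\]
Thus $\G_\beta(B)=0$. The volume and centering constraints are measured by
\[
\Pi(E):=\big||E|-|B|\big|+|b(E)|,\qquad b(E):=\int_E x\,\min\Big\{1,\frac2{|x|}\Big\}\,dx .
\]
For sets of finite measure we have
\begin{equation}\label{eq-lip}
|b(E)-b(G)|\leq2|E\Delta G|,\qquad|\Pi(E)-\Pi(G)|\leq3|E\Delta G| .
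\end{equation}

We start with sets that are small graphs over the sphere, following \cite{Fu} and \cite[Section 3]{BF}.

\begin{lemma}\label{lem-fuglede}
There exists $\epsilon>0$ such that, if $\beta\in(0,\bar\beta]$ and $\|\zeta\|_{C^1(S^{N-1})}\leq\epsilon$, then
\[
\G_\beta(E_\zeta)+(N+1)\Pi(E_\zeta)\geq0 .
\]
\end{lemma}

\begin{proof}
We take $\epsilon\leq1/2$ and write $E=E_\zeta$. Unless otherwise indicated, integrals and norms are over $S^{N-1}$. Set $\mu:=H(1)-c_0m$, so that $|\mu|\leq N$, and let
\[
a(r):=w(r)r^m-\int_0^r\big(h(s)+\mu\big)s^m\,ds .
\]
Then $a'(r)=r^m\big(H(r)-c_0m/r-\mu\big)$. Hence $a'(1)=0$ and $a''(1)=-\Gamma_\beta+c_0m\geq-\Gamma_\beta$. Moreover $|a'''|\leq C$ on $[1/2,3/2]$, by Lemma \ref{lem-bounds}. In polar coordinates,
\begin{align*}
\G_\beta(E)-\mu\big(|E|-|B|\big)&=\int\big(a(1+\zeta)-a(1)\big)\\
&\quad+\int w(1+\zeta)\,(1+\zeta)^m\bigg(\sqrt{1+\frac{|\nabla\zeta|^2}{(1+\zeta)^2}}-1\bigg).
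\end{align*}
Since $w(1)=1-c_0$, Taylor's formula gives
\begin{equation}\label{eq-taylor}
\G_\beta(E)\geq-N\,\Pi(E)+\tfrac12Q(\zeta)-C\epsilon\|\zeta\|_{H^1}^2,
\end{equation}
where
\[
Q(\zeta):=\int\big((1-c_0)|\nabla\zeta|^2-\Gamma_\beta\zeta^2\big).
\]

Write $\zeta=\zeta_0+\zeta_1$, where $\zeta_0$ is the $L^2$ projection of $\zeta$ onto the span of $1,\xi_1,\dots,\xi_N$. This splitting is orthogonal for $Q$ and for the $H^1$ norm, and $\int|\nabla\zeta_1|^2\geq2N\int\zeta_1^2$. By \eqref{eq-gap} and the choice of $c_0$,
\[
Q(\zeta_1)\geq\Big(\frac\eta{2N}-c_0\Big)\int|\nabla\zeta_1|^2\geq\frac{\eta}{8N}\|\zeta_1\|_{H^1}^2 .
\]
On the other hand, $Q(\zeta_0)\geq-2N\|\zeta_0\|_{L^2}^2$ and $\|\zeta_0\|_{H^1}^2\leq N\|\zeta_0\|_{L^2}^2$. Therefore
\begin{equation}\label{eq-coercive}
Q(\zeta)\geq\frac\eta{8N}\|\zeta\|_{H^1}^2-C\|\zeta_0\|_{L^2}^2 .
\end{equation}

The low modes are controlled by the constraints. As $E\subset B_2$,
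\begin{align*}
|E|-|B|&=\int\frac{(1+\zeta)^N-1}{N}=\int\zeta+O(\|\zeta\|_{L^2}^2),\\
b(E)&=\int\frac{(1+\zeta)^{N+1}-1}{N+1}\,\xi=\int\zeta\,\xi+O(\|\zeta\|_{L^2}^2).
\end{align*}
Thus $\|\zeta_0\|_{L^2}\leq C(\Pi(E)+\|\zeta\|_{L^2}^2)$. We also have $\|\zeta_0\|_{L^2}\leq C\epsilon$, and multiplying the two bounds gives
\[
\|\zeta_0\|_{L^2}^2\leq C\epsilon\big(\Pi(E)+\|\zeta\|_{L^2}^2\big).
\]
Together with \eqref{eq-taylor} and \eqref{eq-coercive}, this yields
\[
\G_\beta(E)\geq-(N+C\epsilon)\,\Pi(E)+\Big(\frac\eta{16N}-C\epsilon\Big)\|\zeta\|_{H^1}^2,
\]
and the lemma follows for $\epsilon$ small.
\end{proof}

We next pass from graphs to arbitrary sets that are close to the ball in measure. As in \cite{BF}, we argue by contradiction and combine compactness, regularity and the expansion just proved. Since $B$ is not known to be a global minimizer, we first replace the hypothetical counterexamples by minimizers of a penalized problem. This device is due to Cicalese and Leonardi \cite{CL} and to Acerbi, Fusco and Morini \cite{AFM}.

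\begin{proposition}\label{prop-local}
There exists $\delta_0>0$ such that
\[
\G_\beta(E)+(N+1)\Pi(E)\geq0
\]
for all $\beta\in(0,\bar\beta]$ and all bounded sets of finite perimeter with $|E\Delta B|\leq\delta_0$.
\end{proposition}

\begin{proof}
We first prove a crude lower bound. Fix $\chi\in C_c^\infty((1/2,3/2))$ with $0\leq\chi\leq1$ and $\chi(1)=1$, and set $Z(x):=w(|x|)\chi(|x|)\,x/|x|$. For every bounded set $E$ of finite perimeter we have $P_w(E)\geq\int_E\dv Z$, with equality when $E=B$. By Lemma \ref{lem-bounds}, there is a constant $C_1$, independent of $\beta$, such that
\begin{equation}\label{eq-crude}
\G_\beta(E)\geq\int_E(\dv Z-h)-\int_B(\dv Z-h)\geq-C_1|E\Delta B| .
\end{equation}

Suppose that the proposition fails. Then there are $\beta_j\in(0,\bar\beta]$ and bounded sets $E_j$ such that
\[
\delta_j:=|E_j\Delta B|\to0,\qquad \G_{\beta_j}(E_j)+(N+1)\Pi(E_j)<0 .
\]
Choose $R_j\geq3$ with $E_j\subset B_{R_j}$, and let $F_j$ minimize
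\[
J_j(F):=\G_{\beta_j}(F)+(N+1)\Pi(F)+(C_1+1)\big(|F\Delta B|-\delta_j\big)_+
\]
among the subsets of $B_{R_j}$ of finite perimeter. A minimizer exists because the weight $w_j$ corresponding to $\beta_j$ is continuous and bounded below by a positive constant, and all terms other than $P_{w_j}$ are continuous in $L^1$. We have
\begin{equation}\label{eq-negative}
J_j(F_j)\leq J_j(E_j)<0 .
\end{equation}
By \eqref{eq-crude}, $J_j(F_j)\geq|F_j\Delta B|-(C_1+1)\delta_j$. Hence $|F_j\Delta B|\to0$.

We claim that the sets $F_j$ are almost minimizers, with constants independent of $j$. Let $G$ be any bounded set of finite perimeter. Intersecting with a convex set does not increase the perimeter, and $w_j$ is constant outside $B_2$. It follows that $P_{w_j}(G\cap B_{R_j})\leq P_{w_j}(G)$. We compare $F_j$ with $G\cap B_{R_j}$ and use \eqref{eq-lip} to get
\begin{equation}\label{eq-lambda}
P_{w_j}(F_j)\leq P_{w_j}(G)+\Lambda|F_j\Delta G|,\qquad \Lambda:=L+3(N+1)+C_1+1 .
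\end{equation}
Taking $G=F_j\setminus B_r(x)$ and recalling that $1/(2L)\leq w_j\leq L$, we obtain
\[
P(F_j;B_r(x))\leq Cr^{N-1},
\]
first for almost every $r\leq1$ and then, by monotonicity, for all $r\leq1$. Now let $F_j\Delta G\subset\subset B_r(x)$ with $r\leq1$. In proving the claim we may assume that $P(G;B_r(x))\leq P(F_j;B_r(x))$. Since $|w_j-w_j(x)|\leq Lr$ in $B_r(x)$, \eqref{eq-lambda} gives
\begin{align*}
w_j(x)\big(P(F_j;B_r(x))-P(G;B_r(x))\big)&\leq2Lr\,P(F_j;B_r(x))+\Lambda|B|r^N\\
&\leq Cr^N .
\end{align*}
As $w_j(x)\geq1/(2L)$, the claim is proved.

By Proposition \ref{prop-reg}, for $j$ large we have $F_j=E_{\zeta_j}$ with $\|\zeta_j\|_{C^1}\to0$. Lemma \ref{lem-fuglede} then gives $J_j(F_j)\geq0$, in contradiction with \eqref{eq-negative}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-local}]
We prove the conclusion for any $p$ and $\bar\beta$ such that \eqref{eq-gap} holds on $(0,\bar\beta]$. By Proposition \ref{prop-gap}(a), this covers the statement.

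Set $\delta:=\min\{|B|/2,\ \delta_0/(2N+1)\}$, and let $\Omega\in\mathcal O$ satisfy $\alpha(\Omega)\leq\delta$. After a translation, $|\Omega\Delta B|\leq\delta$. We center $\Omega$ by Weinberger's fixed point argument \cite{We}. For $|z|\leq1$ we have $b(B-z)=-|B|z$. By \eqref{eq-lip}, the continuous map
\[
z\mapsto z+\frac{b(\Omega-z)}{|B|}
\]
therefore sends the closed ball of radius $2\delta/|B|\leq1$ into itself. At a fixed point $z$ we have $b(\Omega-z)=0$, so $\Pi(\Omega-z)=0$. Moreover,
\[
|(\Omega-z)\Delta B|\leq\delta+|z|P(B)\leq(2N+1)\delta\leq\delta_0 .
\]
Proposition \ref{prop-local} gives $\G_\beta(\Omega-z)\geq0$, which means that
\[
\F_\beta(\Omega-z)\geq c_0D(\Omega)\geq0 .
\]
Since $\lambda_\beta$ is invariant under translations, \eqref{eq-test} yields \eqref{eq-main} with $c=c_0/(L|B|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Take $\bar\beta:=p^{1-p}$. By Proposition \ref{prop-gap}(b) and the previous proof, there are $\delta>0$ and $c>0$, depending only on $N$ and $p$, such that \eqref{eq-main} holds whenever $\beta\leq\bar\beta$ and $\alpha(\Omega)\leq\delta$.

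Suppose instead that $\alpha(\Omega)>\delta$. The quantitative isoperimetric inequality $\alpha(\Omega)^2\leq C(N)D(\Omega)$ of \cite{FMP} gives $D(\Omega)\geq d_0$ for some $d_0=d_0(N,p)>0$. Testing with a constant function and using $P(B)=N|B|$, we get
\[
\lambda_\beta(\Omega)\leq-\beta\,\frac{P(\Omega)}{|B|}=-N\beta-\beta\,\frac{D(\Omega)}{|B|}.
\]
By Lemma \ref{lem-ball}, $\lambda_\beta(B)\geq-N\beta-(p-1)\beta^{p'}$. Choose $\beta_0\in(0,\bar\beta]$ so that $(p-1)\beta_0^{p'-1}\leq d_0/(2|B|)$. For $\beta\leq\beta_0$ we then have
\[
\lambda_\beta(B)-\lambda_\beta(\Omega)\geq\beta\Big(\frac{D(\Omega)}{|B|}-(p-1)\beta^{p'-1}\Big)\geq\frac{\beta\,D(\Omega)}{2|B|}.
\]
This proves \eqref{eq-main} for all $\Omega\in\mathcal O$, with $c$ replaced by $\min\{c,1/(2|B|)\}$.

Finally, if $\lambda_\beta(\Omega)\geq\lambda_\beta(B)$, then $D(\Omega)=0$. So $\Omega$ agrees with a ball up to a null set, and being a Lipschitz open set, it is that ball.
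\end{proof}

We close with two questions that are not answered here.

\begin{enumerate}
\item Our threshold $\beta_0$ is obtained by compactness and is not explicit. The conjecture in \cite{FK,AFK} predicts that the ball stays optimal until a shell overtakes it, and that shells are optimal from then on. We prove neither statement. By Theorem \ref{thm-local}, only domains with asymmetry bounded away from zero remain to be considered on each bounded range of $\beta$.

\item The restriction $p>1+\frac1N$ in Theorem \ref{thm-local} is used only in Proposition \ref{prop-gap}. We do not know whether the theorem holds for smaller $p$ when $\bar\beta$ is large. A proof may require a test function that adapts to the domain.
\end{enumerate}

\end{document}
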